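\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\U{\mathcal U}
\def\F{\mathcal F}
\def\one{\mathbf 1}
\def\dbar{\bar d}

\title{Bernoulli subshifts equidistributed along the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N\ge2$ and $0<h<\log N$ we construct a strictly ergodic subshift over $N$ symbols, measure-theoretically isomorphic to the Bernoulli shift of entropy $h$, in which every orbit is equidistributed along the primes and along all polynomial sequences. To our knowledge, no system of positive entropy obeying a prime number theorem was known before. In the opposite direction, we prove the conjecture of Fr\k aczek, Kanigowski and Lema\'nczyk that every aperiodic ergodic automorphism has a strictly ergodic model in which the prime number theorem fails. For a generic automorphism we show that it fails in all such models.
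\end{abstract}
\maketitle

\section{Introduction}

Let $(X,T)$ be a topological dynamical system, that is, a homeomorphism of a compact metric space, and let $a=(a_i)_{i\ge1}$ be a sequence of integers. For $f\in C(X)$ consider the sampled averages
\begin{equation}\label{avg}
A_nf(x)=\frac1n\sum_{i=1}^nf(T^{a_i}x).
\end{equation}
The leading example is the sequence $p_1<p_2<\cdots$ of primes. By theorems of Bourgain \cite{Bo} and Wierdl \cite{Wi}, the averages then converge almost everywhere for every invariant measure. We are concerned with convergence at all points.

\begin{defn}
The system \emph{obeys a prime number theorem} (PNT) if, for $a_i=p_i$, the averages \eqref{avg} converge for every $f\in C(X)$ and every $x\in X$. A system with a unique invariant measure $\nu$ is \emph{equidistributed along $a$} if $A_nf\to\int f\,d\nu$ uniformly, for every $f\in C(X)$.
\end{defn}

A system is \emph{strictly ergodic} if it is minimal and uniquely ergodic. A \emph{model} of a measure-preserving automorphism is a topological system, with an invariant measure, isomorphic to that automorphism.

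Sarnak proposed to determine which systems obey a PNT (see the accounts in \cite{FKL,FKR}). Positive results cover rotations, nilsystems \cite{GT}, uniquely ergodic analytic skew products of the torus \cite{KLR} and several symbolic families (see \cite{KLR} for references). All the examples we know have entropy zero. Since positive entropy provides an abundance of orbits, and the primes are sparse, it could conceivably always provide an orbit which is irregular along the primes.

\begin{que}\label{question}
Can a system of positive entropy obey a PNT?
\end{que}

On the negative side, a PNT fails for some regular Toeplitz subshifts \cite{FKL}, and minimal systems of entropy zero can imitate any behavior along a set of zero Banach density \cite{P,KLMPR}. In these examples the isomorphism class is not prescribed. Fr\k aczek, Kanigowski and Lema\'nczyk observed that every ergodic automorphism has a uniquely ergodic model without a PNT. Their model is not minimal, and they stated the following ``working conjecture''. It says that for aperiodic systems no measure-theoretic condition can guarantee a PNT.

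\begin{conj}[\cite{FKL}]\label{conjecture}
Every aperiodic ergodic automorphism has a strictly ergodic model in which a PNT fails.
\end{conj}

We settle both problems. Every Bernoulli shift of finite entropy has a strictly ergodic symbolic model equidistributed along the primes, along polynomials and along polynomials in primes (Corollary~\ref{cor}). The only property of these sequences that we use is subexponential growth. Conjecture~\ref{conjecture} is true (Theorem~\ref{bad}). Finally, the isomorphism class alone can exclude a PNT: a generic automorphism has no strictly ergodic model obeying one (Theorem~\ref{generic}). Sarnak's problem of a topological characterization remains open.

The main construction rests on the idea by which Downarowicz and Serafin \cite{DS1,DS2} obtained subshifts of almost full entropy uncorrelated to the M\"obius function. One concatenates random blocks and discards the few concatenations which fail a list of correlation tests. The probability of failure is estimated by returning to a much earlier \emph{reference step}, whose blocks are almost independent. For related uses of the Lov\'asz local lemma, with a fixed tolerance, see Bernshteyn \cite{Be}.

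Two changes are needed here. The blocks in \cite{DS1} have equal lengths, so they carry a periodic structure which a sparse sequence may detect. We use random lengths, in the spirit of Ornstein's random spacers. Next, a sparse sample is too small to pay for all the discarding done in the interval it spans. We show that it pays only for the discarding done close to the sampled sites. The proofs of Theorems~\ref{bad} and~\ref{generic} do not depend on this construction.

\medskip
The same subshifts are uncorrelated to all bounded multiplicative functions of mean zero at once. Thus even this uncountable class of sequences does not detect positive entropy.

\section{Preliminaries}

Fix an alphabet $\Lambda$ of $N$ symbols, and let $\sigma$ be the shift on $\Lambda^\Z$. A \emph{block} $B$ is a nonempty word, of length $|B|$, possibly carrying labels which are ignored when its symbols are read. A \emph{block law} is a probability $P$ on a finite set of blocks. A \emph{$P$-concatenation started at $t$} is obtained by writing independent blocks of law $P$ one after another, beginning at the site $t$. The sites at which blocks begin are called \emph{cuts}. We write $P^2$ for the law of a pair of independent blocks, regarded as one block, and $\|P-P'\|=\sup_E|P(E)-P'(E)|$.

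If $\lambda$ is the distribution of $|B|$, the \emph{overlap} of $P$ is
$$
o(P)=\sum_l\min\{\lambda(l),\lambda(l+1)\}=1-\|\lambda-\lambda(\cdot+1)\|.
$$
Convolution does not increase total variation distance, so
\begin{equation}\label{overlap}
o(P^2)\ge o(P),\qquad o(P')\ge o(P)-2\|P-P'\|.
\end{equation}
We call $P$ \emph{$L$-regular} if all lengths lie in $[L,2L]$ and $o(P)\ge\frac14$. In this case the current block, together with the position inside it, forms an irreducible aperiodic finite Markov chain. Its stationary version defines a shift-invariant measure $\nu_P$ on $\Lambda^\Z$, which is the limit law of a $P$-concatenation far from its start. In particular, $\nu_{P^2}=\nu_P$. For a word $W$, identified with its cylinder,
$$
\nu_P(W)=\frac{E\,\#\{1\le i\le|B_1|:\ W\text{ occurs at }i\text{ in }B_1B_2\cdots\}}{E|B_1|},
$$
and this depends continuously on $P$.

The distance $\dbar(\nu,\nu')$ is the infimum, over all joinings, of the probability that the symbols at the site $0$ differ. We use the following classical facts \cite{O,Sh}. The metric $\dbar$ is complete, and entropy is uniformly continuous with respect to it. Mixing Markov chains are isomorphic to Bernoulli shifts, and the class of such processes (including the trivial one) is closed under factors and $\dbar$-limits. Bernoulli shifts of equal entropy are isomorphic. It follows that each $\nu_P$ as above is Bernoulli.

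The next lemma uses Mineka's coupling (see \cite{Li}).

\begin{lem}\label{coupling}
Let $L\ge256$ be an integer and let $P$ be $L$-regular.
\begin{enumerate}
\item Two $P$-concatenations started in $[m,m+2L)$ can be coupled so that, with probability at least $1-\frac1L$, they agree at all sites from $m+L^6$ on.
\item In a $P$-concatenation started in $[m,m+2L)$, the probability that a word $W$ occurs at $m+L^6$ differs from $\nu_P(W)$ by at most $\frac1L$.
\item If $P'$ is $L$-regular and $\|P-P'\|\le L^{-7}$, then $\dbar(\nu_P,\nu_{P'})\le\frac3L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Couple the lengths of successive blocks by giving each of the pairs $(l,l+1)$ and $(l+1,l)$ the mass $\frac12\min\{\lambda(l),\lambda(l+1)\}$, and placing the remaining mass on the diagonal. The distance between the current cuts starts below $2L$. It performs a symmetric walk with steps $0,\pm1$, which moves with probability at least $\frac14$. Once it reaches $0$, we use identical blocks.

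Put $R=10L^2$. The walk hits $R$ before $0$ with probability at most $2L/R$, and the expected time to hit one of them is at most $8LR$. So it fails to reach $0$ in $R^2$ steps with probability at most $10L/R=1/L$. These steps end before the site $m+2L+2LR^2\le m+L^6$.

(2) The first cut of the stationary process at or after $m$ lies in $[m,m+2L)$. Condition on it and apply (1).

(3) Start a $P$-concatenation and a $P'$-concatenation at $0$, and divide the half-line into intervals of length $L^7$. Suppose that all blocks beginning before such an interval $[m,m+L^7)$ have been chosen. The next $L^6$ blocks of law $P'$ can be coupled with blocks of law $P$ so that all of them agree with probability at least $1-\frac1L$. Combine this with (1), keep the blocks which begin in our interval, and pass to the next interval. Both marginals have the correct law, and in each interval the expected proportion of disagreements is at most $\frac3L$. A weak limit of the averaged shifts of the joint law is the required joining.
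\end{proof}

We will apply the Azuma--Hoeffding inequality \cite{Az,H} in this form: if $\mathsf X_1,\dots,\mathsf X_m$ are martingale differences with $|\mathsf X_i|\le1$ and $m\le n$, then
\begin{equation}\label{azuma}
\mathbb P\Bigl\{\Bigl|\sum_i\mathsf X_i\Bigr|>\eta n\Bigr\}\le2e^{-\eta^2n/2}\qquad(\eta>0).
\end{equation}

Finally, a \emph{pattern of size $n$} is a function $u:\Z\to[-1,1]$ which is nonzero at no more than $n$ sites. Its \emph{span} is the number of sites in the smallest interval containing its support. A sequence $\U=(\U_n)$, where $\U_n$ is a finite set of patterns of size $n$, is a \emph{small family} if both $\#\U_n$ and the largest span in $\U_n$ are at most $e^{o(n)}$. Countably many small families can be merged into one: take for $\U_n$ the union of the $n$th terms of the first $t(n)$ families, where $t(n)\to\infty$ slowly enough.

\section{The main result}

\begin{thm}\label{main}
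Let $\U$ be a small family, $N\ge2$ and $0<h<\log N$. There is a strictly ergodic subshift $\Sigma\subset\Lambda^\Z$, whose invariant measure $\nu$ is Bernoulli of entropy $h$, such that for every $f\in C(\Sigma)$
\begin{equation}\label{goal}
\lim_n\ \max_{u\in\U_n}\ \max_{x\in\Sigma}\ \Bigl|\frac1n\sum_iu(i)\Bigl(f(\sigma^ix)-\int f\,d\nu\Bigr)\Bigr|=0.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\one_{[1,n]}\in\U_n$ for every $n$. Property \eqref{goal} survives linear combinations, uniform limits and composition of $f$ with powers of $\sigma$. Hence it is enough to obtain it for the indicators $\one_W$ of cylinders.

We will build block laws $P_0,P_1,\dots$, starting from a strictly positive probability vector $\pi$ on $\Lambda$, to be selected at the end. A $0$-block is a word of length $1$ or $2$. Under $P_0$ the two lengths are equally likely, and the symbols are independent with law $\pi$. A $k$-block is an ordered pair of $(k-1)$-blocks. It remembers this decomposition, and its length lies in $[2^k,2^{k+1}]$. We abbreviate $\nu_{P_k}$ to $\nu_k$, so that $\nu_0=\pi^\Z$.

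To each size $n$ we attach the following parameters, none of which depends on $\pi$.
\begin{itemize}
\item The \emph{testing step} $k_n$ is the least $k$ such that $2^k$ is at least as large as all spans in $\U_n$. Then $\log_2n\le k_n=o(n)$.
\item The \emph{reference step} $r=r_n$ is the largest integer $r\ge0$ satisfying
\begin{equation}\label{param}
24\,n^2\cdot\#\U_n\cdot N^{r+1}\,2^{6r+23k_n}\le\exp\Bigl(\frac{n}{4\cdot2^{14r}}\Bigr).
\end{equation}
Since $\U$ is small, each fixed $r$ satisfies \eqref{param} for all large $n$. So $r_n$ is defined for large $n$ and tends to infinity.
\item We put $L=2^r$ and $H=L^6$, and use the \emph{tolerance} $\epsilon=4/L$. By \eqref{param} we have $n>L^{14}$. In particular, $r<k_n$ and $H\le n/L$.
\end{itemize}
Only sizes $n\ge n_0$ will be tested. The threshold $n_0\ge256$ will be specified later, and it is large enough that $r_n\ge8$ for $n\ge n_0$.

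\medskip
Suppose that $P_0,\dots,P_{k-1}$ have been defined. A \emph{test of step $k$} consists of a size $n\ge n_0$ with $k_n=k$, a translate $v$ of a pattern from $\U_n$ whose support meets $[1,2^{k+1}]$, and a word $W$ of length at most $r=r_n$. There are finitely many tests in each step. For a $k$-block $B$, written from the site $1$ on, put
$$
D(B)=\frac1n\Bigl|\sum_{i=1}^{|B|-r}v(i)\bigl(\one\{W\text{ occurs in $B$ at }i\}-\nu_r(W)\bigr)\Bigr|.
$$
We would like the blocks to meet the requirement
\begin{enumerate}
\item[(R)] $D(B)\le\epsilon$ for every test of step $k$, with $\epsilon$ the tolerance of that test.
\end{enumerate}
To keep the dependence on $\pi$ continuous, we discard blocks gradually. Let $\varphi$ be equal to $1$ on $[0,1]$, to $0$ on $[2,\infty)$, and linear in between. Let $\psi_k(B)$ be the minimum of $\varphi(D(B)/\epsilon)$ over all tests of step $k$, or $1$ if there are none. Define
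$$
\gamma_k=\sum_B\psi_k(B)P_{k-1}^2(B),\qquad P_k(B)=\gamma_k^{-1}\psi_k(B)P_{k-1}^2(B).
$$
Thus $\gamma_k$ is at least the probability of (R), every block with $P_k(B)>0$ has $D(B)<2\epsilon$ in all tests, and
\begin{equation}\label{tv}
\|P_k-P_{k-1}^2\|\le1-\gamma_k.
\end{equation}
The following lemma shows in particular that the induction can be continued.

\begin{lem}\label{key}
For every $k\ge1$ the following hold.
\begin{enumerate}
\item[(A)] $P_{k-1}$ is $2^{k-1}$-regular.
\item[(B)] For every test of step $k$,
$$
P_{k-1}^2\{D>\epsilon\}\le8\cdot2^kL^6\exp\Bigl(-\frac n{4L^{14}}\Bigr).
$$
\item[(C)] $\gamma_k\ge1-2^{-21k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume the lemma for all smaller indices. Since $o(P_0)=\frac12$, formulas \eqref{overlap} and \eqref{tv} give $o(P_{k-1})\ge\frac12-2\sum_{s\ge1}2^{-21s}>\frac14$. This is (A).

For (B), fix a test and let $S$ be the support of $v$, so that $\#S\le n$. We first replace $P_{k-1}^2$ by a law under which no discarding takes place near $S$ after the reference step. For $r<s<k$ and a site $t$, call the pair $(s,t)$ \emph{active} if the interval $[t,t+2^{s+1}]$ is at distance at most $H$ from $S$, and \emph{idle} otherwise. Define laws $Q_{s,t}$ on $s$-blocks, for $r\le s<k$, recursively. If $s=r$, or if $(s,t)$ is idle, put $Q_{s,t}=P_s$. If $(s,t)$ is active, put
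$$
Q_{s,t}(B',B'')=Q_{s-1,t}(B')\,Q_{s-1,t+|B'|}(B'').
$$
Let $Q$ be the law on $k$-blocks given by the last formula with $s=k$ and $t=1$.

We always have $P_s\le\gamma_s^{-1}P_{s-1}^2$. Therefore, by induction along the decomposition of $B$,
$$
P_{k-1}^2(B)\le Q(B)\prod_{s=r+1}^{k-1}\gamma_s^{-c_s(B)},
$$
where $c_s(B)$ counts the component $s$-blocks of $B$ whose starting site $t$ makes $(s,t)$ active. These starting sites are at least $2^s$ apart, so one point of $S$ accounts for at most $3+2H/2^s\le H$ of them. Hence $c_s(B)\le nH$. By (C) for smaller indices,
$$
\sum_{s=r+1}^{k-1}\log\gamma_s^{-1}\le2\sum_{s>r}2^{-21s}\le L^{-21}.
$$
We obtain
\begin{equation}\label{compare}
P_{k-1}^2(B)\le e^{nL^{-15}}Q(B)\qquad\text{for every $k$-block }B.
\end{equation}

Under $Q$, the block is written from left to right in \emph{pieces}. A piece is either \emph{short}, drawn from $P_r$, or drawn from some $P_s$ at an idle pair $(s,t)$. The preceding pieces determine which law is used next. All sites of a piece that is not short are farther than $H$ from $S$. When the $k$-block is complete, let us continue with independent short pieces forever.

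Take $i\in S$ with $i>H$. Let $\tau_i$ be the first site at or after $i-H$ at which a piece begins, and let $\F_i$ be generated by the pieces preceding $\tau_i$. Every piece meeting $[i-H,i+H]$ is short. Consequently $\tau_i<i-H+2L$ and, given $\F_i$, the symbols at the sites from $\tau_i$ to $i+H$ are distributed as in a $P_r$-concatenation started at $\tau_i$. Let $\mathsf I_i$ indicate the occurrence of $W$ at $i$. Since $P_r$ is $L$-regular, Lemma~\ref{coupling}(2) yields
$$
|E(\mathsf I_i\,|\,\F_i)-\nu_r(W)|\le\tfrac1L.
$$
Put $\mathsf X_i=v(i)(\mathsf I_i-E(\mathsf I_i\,|\,\F_i))$. If $i'\ge i+2H$, then $\F_i\subset\F_{i'}$ and $\mathsf I_i$ is $\F_{i'}$-measurable. So within each residue class modulo $2H$, the variables $\mathsf X_i$ are martingale differences bounded by $1$.

The sites $i\le H$ contribute at most $H\le n/L$ to $nD$. Replacing $\nu_r(W)$ by the conditional expectations costs at most another $n/L$. Thus $D>4/L$ implies that $|\sum_{H<i\le t}\mathsf X_i|>2n/L$ for some $t\le2^{k+1}$. The part of this sum taken over one of the $2H$ residue classes then exceeds $nL^{-7}$ in absolute value. By \eqref{azuma} and a union bound over $t$ and the classes,
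$$
Q\{D>\epsilon\}\le2^{k+1}\cdot2H\cdot2\exp\Bigl(-\frac n{2L^{14}}\Bigr).
$$
Together with \eqref{compare}, this proves (B).

It remains to add up the failures. For a size $n$ with $k_n=k$ there are at most $\#\U_n\cdot3\cdot2^k\cdot N^{r+1}$ tests. By (B) and \eqref{param}, one of them fails with probability at most $n^{-2}2^{-21k}$. Summation over $n\ge n_0$ gives (C).
\end{proof}

We can now identify the limit measure. For $k<\log_2n_0$ there are no tests, so $\nu_k=\pi^\Z$. For the remaining $k$, both $P_k$ and $P_{k-1}^2$ are $2^k$-regular, and \eqref{tv}, (C) and Lemma~\ref{coupling}(3) give $\dbar(\nu_k,\nu_{k-1})\le3\cdot2^{-k}$. Hence $\nu_k$ converges to a Bernoulli measure $\nu$, and
\begin{equation}\label{dbar}
\dbar(\nu,\nu_k)\le3\cdot2^{-k},\qquad\dbar(\nu,\pi^\Z)\le6/n_0.
\end{equation}

Next we adjust the entropy. By induction, each $P_k$ depends continuously on $\pi$. Given $k\ge8$ and $\pi$, for $\pi'$ close to $\pi$ the two laws $P_k$ are within $2^{-7k}$ of each other. By Lemma~\ref{coupling}(3) and \eqref{dbar}, the two limit measures are then within $9\cdot2^{-k}$ in $\dbar$. So the entropy of $\nu$ is a continuous function of $\pi$. Join a strictly positive vector of entropy less than $h$ to the uniform vector by a segment. If $n_0$ is large, \eqref{dbar} shows that the entropy of $\nu$ is below $h$ at one end and above $h$ at the other. We fix such an $n_0$, and a vector $\pi$ for which the entropy equals $h$.

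\medskip
Let $\Sigma_k$ be the set of all bilateral concatenations, with arbitrary origin, of blocks having positive $P_k$-probability. These are nested nonempty subshifts. Let $\Sigma_\infty$ be their intersection. Fix a word $W$ and take $n\ge n_0$ with $r=r_n\ge|W|$. For $x\in\Sigma_\infty$ and $u\in\U_n$, decompose $x$ into $k_n$-blocks of positive probability. The support of $u$ meets at most two of them. Each has $D<2\epsilon$ in the corresponding test, and that test omits only its last $r$ sites. Therefore
$$
\Bigl|\frac1n\sum_iu(i)\bigl(\one_W(\sigma^ix)-\nu(W)\bigr)\Bigr|\le4\epsilon+\frac{2r}n+|\nu_r(W)-\nu(W)|.
$$
The right hand side does not depend on $u$ or $x$, and it tends to zero as $n\to\infty$. Taking $u=\one_{[1,n]}$, we see that $\nu$ is the only invariant measure on $\Sigma_\infty$. Its support $\Sigma$ is strictly ergodic and satisfies \eqref{goal}.
\end{proof}

The answer to Question~\ref{question} follows by a choice of patterns.

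\begin{cor}\label{cor}
Let $N\ge2$ and $0<h<\log N$. Let a countable collection of sequences be given, each consisting of distinct integers and satisfying $\log(1+|a_i|)=o(i)$. There is a strictly ergodic subshift $\Sigma$ over $N$ symbols, whose measure $\nu$ is Bernoulli of entropy $h$, with the following properties.
\begin{enumerate}
\item $\Sigma$ is equidistributed along every sequence of the collection, and along $(q(i))$ and $(q(p_i))$ for every nonconstant $q\in\Z[t]$. In particular, it obeys a PNT.
\item For every $f\in C(\Sigma)$ with $\int f\,d\nu=0$ we have $\frac1n\sum_{i\le n}y(i)f(\sigma^ix)\to0$, uniformly over $x\in\Sigma$ and over all multiplicative functions $y$ with $|y|\le1$.
\end{enumerate}
\end{cor}

\begin{proof}
For each sequence of the collection, the indicators of the sets $\{a_1,\dots,a_n\}$ form a small family. The sequences $(q(i))$ and $(q(p_i))$ grow polynomially and become injective after finitely many terms are deleted, so we may add them to the collection.

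A multiplicative function is determined on $[1,n]$ by its values at $O(n/\log n)$ prime powers. Round these values to a $(\log n)^{-2}$-net of the unit disc having $O(\log^4n)$ points. This changes the function by $O(1/\log n)$ on $[1,n]$, and leaves $\exp(O(n\log\log n/\log n))$ possibilities. Their real and imaginary parts, restricted to $[1,n]$, form a small family. Now merge all these families and apply Theorem~\ref{main}.
\end{proof}

\section{Models without a prime number theorem}

The primes have upper Banach density zero. Indeed, all but finitely many of them are coprime to any given modulus, and the proportion of reduced residues can be arbitrarily small. So Conjecture~\ref{conjecture} is a special case of the next theorem.

\begin{thm}\label{bad}
Let $1\le a_1<a_2<\cdots$ have upper Banach density zero. Every ergodic automorphism of a nonatomic standard probability space has a strictly ergodic model in which the averages \eqref{avg} diverge for some continuous function at some point.
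\end{thm}

\begin{proof}
By the Jewett--Krieger theorem \cite{J,Kr}, the automorphism has a zero-dimensional strictly ergodic model $(X,T)$. It has no periodic points, and its measure $\mu$ is nonatomic and fully supported. We will attach to it one more coordinate, with values in $\{0,1\}$.

Let $d(r)=o(r)$ be the largest number of terms of $a$ among $r$ consecutive integers. We choose three sequences, in the order listed.
\begin{itemize}
\item Integers $1=r_1<r_2<\cdots$ grow so fast that, with $R_0=0$, $R_k=r_1+\dots+r_k$ and $w_k=r_{k+1}-2R_k$, we have $(2R_k+1)\,d(r_{k+1})\le w_k/k$.
\item Sets $S_k=\{a_i:m_k<i\le n_k\}$, with largest elements $b_k$, satisfy $n_k>km_k$ and $\min S_k>b_{k-1}+R_{k-1}$ (where $b_0=0$).
\item Clopen neighborhoods $U_1\supset U_2\supset\cdots$ of one point are so small that all return times to $U_k$ exceed $b_k+R_k$, and
\begin{equation}\label{small}
(2R_{k-1}+1)\,n_k\,\mu(U_k)\le2^{-k}\mu(U_j)/b_j\qquad(j<k).
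\end{equation}
\end{itemize}

For $x\in X$, a \emph{mark of level $k$} is a site $t+s$ with $T^tx\in U_k$ and $s\in S_k$. At \emph{stage $J$} we consider the levels $J,J-1,\dots,1$ in this order. All marks of level $J$ survive. A mark of level $k<J$ survives if no surviving mark of a level in $(k,J]$ lies within distance $r_k$ of it. Let $g_J(x)=1$ if the site $0$ carries a surviving mark of odd level, and $g_J(x)=0$ otherwise. The function $g_J$ is continuous, and $g_J(T^mx)$ describes the site $m$ in the same way.

The rule is local in the following sense. Let $k<J$.
\begin{enumerate}
\item[(L)] If at stage $J$ no surviving mark of level greater than $k$ lies within distance $R_k$ of $m$, then $g_J(T^mx)=g_k(T^mx)$.
\end{enumerate}
Indeed, downward induction on $i\le k$ shows that the survivors of level $i$ at the stages $J$ and $k$ coincide within distance $R_{i-1}$ of $m$.

By (L), the measure of $\{g_k\ne g_{k-1}\}$ is at most the left hand side of \eqref{small}. Hence $g_k$ converges almost everywhere to a function $g$. Moreover, \eqref{small} shows that for each $j$, on a subset of $U_j$ of positive measure,
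\begin{equation}\label{stable}
g(T^mx)=g_j(T^mx)\qquad(1\le m\le b_j).
\end{equation}
Let $\rho$ be the image of $\mu$ under $x\mapsto(x,(g(T^mx))_{m\in\Z})$, and let $Y\subset X\times\{0,1\}^\Z$ be its support. Then $(Y,T\times\sigma)$, with the measure $\rho$, is a model of our automorphism.

We show that it is strictly ergodic. In an interval of $r_{k+1}$ sites, all survivors of levels greater than $k$ have the same level $j$. By the choice of $U_j$, they belong to a single translate of $S_j$, so there are at most $d(r_{k+1})$ of them. By (L), among any $w_k$ consecutive sites $m$ we have $g_J(T^mx)\ne g_k(T^mx)$ for at most $w_k/k$ sites. This bound passes to $g$ almost everywhere. Since $g_k$ is continuous, the same bound holds for the inequality $\xi_m\ne g_k(T^mx)$ at every point $(x,\xi)\in Y$. Any invariant measure on $Y$ projects to $\mu$ and gives $\{\xi_0\ne g_k(x)\}$ mass at most $1/k$, for every $k$. So $\xi_0=g(x)$ almost surely, and the measure equals $\rho$. As $\rho$ has full support, $Y$ is minimal.

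It remains to find a point of divergence. If $x\in U_J$, no mark of level $J$ lies in $[-R_{J-1},b_{J-1}+R_{J-1}]$. So by (L) the functions $g_J$ and $g_{J-1}$ agree at $T^mx$ for $1\le m\le b_{J-1}$. Also, $g_J(T^sx)$ is the parity of $J$ for $s\in S_J$. By induction, $g_J(T^sx)$ is the parity of $k$ whenever $s\in S_k$ and $k\le J$. By \eqref{stable} and compactness, there is $(x,\xi)\in Y$ with $\xi_s\equiv k\pmod2$ for all $k$ and all $s\in S_k$. At this point, the averages $A_{n_k}$ of the function $\xi_0$ tend to $1$ along odd $k$ and to $0$ along even $k$.
\end{proof}

For a Bernoulli shift of finite entropy, then, the validity of a PNT depends on the model. Our last theorem shows that typically it does not. We consider increasing sequences of positive integers with two properties:
\begin{enumerate}
\item[(a)] $(a_i\theta)$ is equidistributed modulo $1$ for every irrational $\theta$;
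\item[(b)] for every $\ell$, the set of $i$ with $a_{i+1}-a_i\le\ell$ has density zero.
\end{enumerate}
The primes satisfy (a) by Vinogradov's theorem and (b) by Brun's sieve (see \cite{IK}). Both conditions also hold for $a_i=i^d$ with $d\ge2$. Let $\mathrm{Aut}$ denote the group of automorphisms of $[0,1]$ with Lebesgue measure $\mu$, equipped with the weak topology. We use two theorems of Halmos \cite{Ha}: weak mixing is generic, and every nonempty open set contains cyclic permutations of dyadic intervals of arbitrarily high rank.

\begin{thm}\label{generic}
Let $a$ satisfy {\rm(a)} and {\rm(b)}. For a residual set of $T\in\mathrm{Aut}$, in every minimal or uniquely ergodic model of $T$ the averages \eqref{avg} diverge for some continuous function at some point.
\end{thm}

\begin{proof}
Given $T$, a set $J$ of positive measure, and integers $\ell,n\ge1$, define
\begin{align*}
\rho&=\frac1{\ell n\mu(J)}\sum_{i=0}^{\ell-1}\sum_{j=1}^n\one_{T^{a_j+i}J},\\
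\Delta(g)&=\frac1{\ell n^2\mu(J)}\sum_{i=0}^{\ell-1}\sum_{j,j'=1}^n\int_J|g(T^{a_j+i}x)-g(T^{a_{j'}+i}x)|\,d\mu.
\end{align*}
By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{robust}
|\Delta(f)-\Delta(g)|\le2\|f-g\|_2\|\rho\|_2.
\end{equation}
For $m\ge2$ and a dyadic step function $g$ with rational values in $[0,1]$, let $O(g,m)$ be the set of those $T$ for which there are $J$ and $\ell,n\ge m$ with
$$
\|\rho\|_2^2<4m,\qquad\Delta(g)<3/m.
$$
Both quantities depend continuously on $T$, so $O(g,m)$ is open.

To prove that it is dense, fix a basic open set, defined by finitely many dyadic intervals. It contains a cyclic permutation $I_0\to I_1\to\dots\to I_{q-1}\to I_0$ of dyadic intervals, of rank so high that the defining intervals are unions of the $I_r$ and $g$ is constant on each $I_r$. Take $\ell$ large, and then $n$ large. Let $(\omega_t)_{t\in\Z}$ be independent variables, equal to $1$ with probability $\theta=1/(m\ell n)$ and to $0$ otherwise. Let $\zeta$ be uniform in $\Z/q\Z$ and independent of $\omega$. Mark the sites $t+a_j$ with $\omega_t=1$ and $j\le n$, and put
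$$
\xi_s=\zeta+s-(\text{the last marked site}\le s)\pmod q.
$$
Since $\xi_0$ is uniform, we can identify the space of pairs $(\omega,\zeta)$ with $[0,1]$ so that $\{\xi_0=r\}$ becomes $I_r$. Let $T$ shift $\omega$ and fix $\zeta$. We have $\xi_1=\xi_0+1$ outside a set of measure at most $n\theta\le1/\ell$. So $T$ belongs to our open set if $\ell$ is large.

Take $J=\{\omega_0=1\}$. On $J$ we have $\xi_{a_j+i}=\zeta+i$ for $0\le i<\ell$, unless a mark falls in $(a_j,a_j+\ell)$. Marks with $t\ne0$ do so with conditional probability at most $\ell n\theta=1/m$. By (b), marks with $t=0$ do so for only $o(n)$ indices $j$. Hence $\Delta(g)\le2/m+o(1)$. Further, $\rho=m\sum_bc_b\,\omega_{-b}$, where $c_b$ counts the representations $b=a_j+i$. By (b), $\sum_bc_b^2\le2\ell n$ for large $n$. As $\rho$ has mean $1$,
$$
\|\rho\|_2^2\le1+m^2\theta\sum_bc_b^2\le1+2m.
$$
Thus $T\in O(g,m)$ for large $n$, and density is proved.

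\medskip
Now let $T$ be weakly mixing and belong to all the sets $O(g,m)$. Let $(Y,S)$, with the measure $\nu$, be a model of $T$. If it is uniquely ergodic, we pass to the support of $\nu$; so we may assume that $Y$ is minimal. Take a nonconstant continuous $f:Y\to[0,1]$, put $c=\int f\,d\nu$, and suppose that $A_nf$ converges everywhere. By (a), weak mixing and the spectral theorem, the limit is $c$ almost everywhere. By minimality, there are $\eta>0$ and $M$ such that every orbit segment of length $M$ contains a point at which $|f-c|>3\eta$.

Baire's theorem gives $n_0$ and a nonempty open set $U$ on which
$$
|A_nf(S^sy)-A_{n'}f(S^sy)|\le\eta\qquad(n,n'\ge n_0,\ 0\le s<M).
$$
Letting $n'\to\infty$ on a dense subset of $U$ and using continuity, we get $|A_nf(S^sy)-c|\le\eta$ for all $y\in U$ and the same $n$ and $s$. Every orbit segment of some length $K$ meets $U$. Consequently, for any $y,y'\in Y$ and $n\ge n_0$, among any $K+M$ consecutive times $i$ there is one with $|A_nf(S^iy)-f(S^iy')|>2\eta$. For $\ell\ge K+M$ this gives
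\begin{equation}\label{far}
\frac1\ell\sum_{i=0}^{\ell-1}|A_nf(S^iy)-f(S^iy')|\ge\frac\eta{K+M}.
\end{equation}

On the other hand, transfer $f$ to $[0,1]$ and, given $m$, choose a step function $g$ as above with $\|f-g\|_2\le m^{-3/2}$. Since $T\in O(g,m)$, inequality \eqref{robust} provides $J$ and $\ell,n\ge m$ with $\Delta(f)<7/m$. Hence there are a point $y$ and an index $j'$ such that, for $y'=S^{a_{j'}}y$, the left hand side of \eqref{far} is less than $7/m$. For large $m$ this is a contradiction.
\end{proof}

\end{document}
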